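\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf Weak and strong solutions without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurtz's form of the Yamada-Watanabe and Engelbert theorems says that,
for any stochastic model, weak existence with pointwise uniqueness is
equivalent to strong existence with joint uniqueness in law. A short,
self-contained proof is given. The output is written as a sequence of
bits, the bits are resampled one at a time, and the randomness used in
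the resampling is then frozen. Conditional probabilities of single
events and Fubini's theorem take the place of regular conditional
distributions and the representation theorems built on them. The same
proof applies under compatibility conditions.

\vspace{.1in}
\noindent {\bf Key words:} weak solution, strong solution, pointwise
uniqueness, pathwise uniqueness, Yamada-Watanabe theorem, compatible
solutions

\vspace{.1in}
\noindent {\bf MSC 2020 Subject Classification:} Primary: 60G05.
Secondary: 60A10, 60H10.
\end{abstract}

\section{Introduction and main theorem}

This note gives a simpler proof of Theorem 1.5 of \citet{Kur14}. That
theorem extends results of \citet{YW71}, \citet{Jac80}, and
\citet{Eng91} from stochastic differential equations to arbitrary
models relating a random input to a random output. Its use is that a
solution obtained on some probability space, usually as a limit in
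distribution, turns out to be a function of the input once the
appropriate uniqueness is known.

The earlier proofs known to us all rest on a regular conditional
distribution $\eta(y,dx)$ of the output given the input. Yamada and
Watanabe form the product of two such kernels, show that it is carried
by the diagonal, and deduce that both are point masses. This remains
the standard short argument; see \citet*{BLP15} and, for recent
versions, \citet{HR26} and Lemma 3.2 of \citet{LS26}. Kurtz realizes
each of the two kernels as a function of the input and a uniform random
variable, by way of \citet{BD83}, and then removes the uniform variables
with Lemma A.2 of \citet{Kur07}. \citet{The25} gives a detailed account
of this route. Closest to the argument below is the treatment of It\^o
equations in Chapter 21 of \citet{Kal02}, which compares a solution
with a conditionally independent copy supplied by the transfer theorem
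(Theorem 6.10 there), itself a consequence of disintegration.

These proofs are brief because the work has been done in the
disintegration theorem. There, versions of countably many conditional
probabilities have to be made consistent off one null set and extended
to a countably additive measure for each $y$, usually with the help of
a Borel isomorphism or of approximation by compact sets. The point of
this note is that none of that is needed. If the output is sampled one
bit at a time, each step calls for a single number in $[0,1]$, and there
is no consistency to check. Beyond elementary facts about
measurability, we use only conditional probabilities of single events,
a sequence of independent uniform variables, and Fubini's theorem.

The individual devices are classical. Coding a point by indicators of
sets goes back to \citet{Szp38}, the decoding is the one in the usual
proof of the Doob-Dynkin lemma, and sampling from successive conditional
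laws is the inverse of the transformation of \citet{Ros52}. What is
offered here is their combination into a complete proof that bypasses
the results quoted above.

We use the setting of \citet{Kur14}. Outputs $X$ take values in $S_1$
and inputs $Y$ in $S_2$, both complete, separable metric spaces, and
$\mu_{X,Y}$ denotes the law of $(X,Y)$. A model consists of an input law
$\nu$ and constraints $\Gamma$. The constraints enter only through the
set ${\cal S}_{\Gamma,\nu}$ of joint laws that they allow, which is an
arbitrary set of probability measures on $S_1\times S_2$ with second
marginal $\nu$.

\begin{definition}
A pair $(X,Y)$, on any probability space, is a (weak) {\em solution\/}
if $\mu_{X,Y}\in{\cal S}_{\Gamma,\nu}$. It is a {\em strong solution\/}
if, in addition, $X=F(Y)$ a.s.\ for some Borel map $F:S_2\to S_1$.
\end{definition}

\begin{definition}
{\em Pointwise uniqueness\/} means that $X_1=X_2$ a.s.\ whenever
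$(X_1,Y)$ and $(X_2,Y)$ are solutions on one probability space with the
same input $Y$. {\em Joint uniqueness in law\/} means that any two
solutions have the same law.
\end{definition}

\begin{theorem}[Kurtz]\label{main}
For every model $(\Gamma,\nu)$, statements (a) and (b) are equivalent.
\begin{itemize}
\item[a)] The model has a solution and satisfies pointwise uniqueness.
\item[b)] The model has a strong solution and satisfies joint
uniqueness in law.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (a) holds, and let $(X,Y)$ be a solution. Passing to a
product space, take a sequence $\xi=(\xi_1,\xi_2,\ldots)$ of independent
uniform $[0,1]$ variables that is independent of $(X,Y)$.

\medskip\noindent{\em Write $X$ in bits.}
List the open balls of $S_1$ with centers in a countable dense set and
radii $1,\frac12,\frac13,\ldots$ as $B_n=B(b_n,\rho_n)$, $n\geq1$, and
put $Z_n={\bf 1}_{B_n}(X)$. For $z\in\{0,1\}^{\mathbb N}$, let
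$r_m(z)=b_n$, where $n$ is the first index with $\rho_n=1/m$ and $z_n=1$
(take $n=1$ if there is none). Let $r(z)=\lim_m r_m(z)$ if the limit
exists, and $r(z)=b_1$ otherwise. By completeness, the limit exists
exactly on the Borel set where $(r_m(z))_m$ is Cauchy, so $r$ is Borel.
Since $r_m(Z)$ is within $1/m$ of $X$, we have $X=r(Z)$.

\medskip\noindent{\em Resample the bits.}
Put $H_n=(Y,Z_1,\ldots,Z_{n-1})$, and choose Borel functions $p_n$ with
values in $[0,1]$ such that $P\{Z_n=1|H_n\}=p_n(H_n)$ a.s. Starting from
$H'_1=Y$, define
\begin{equation}\label{toss}
Z'_n={\bf 1}_{\{\xi_n<p_n(H'_n)\}},\qquad H'_{n+1}=(H'_n,Z'_n).
\end{equation}
As $\xi_n$ is independent of $H'_n$, we also have
$P\{Z'_n=1|H'_n\}=p_n(H'_n)$. So if $H'_n$ has the law of $H_n$, then
$H'_{n+1}$ has the law of $H_{n+1}$. By induction this holds for all
$n$, and hence $(Y,Z')$ has the law of $(Y,Z)$. Therefore $(r(Z'),Y)$
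has the law of $(X,Y)$ and is a solution. Pointwise uniqueness gives
$X=r(Z')$ a.s.

\medskip\noindent{\em Freeze $\xi$.}
By (\ref{toss}), $r(Z')=G(Y,\xi)$ for a Borel map $G$. Since $\xi$ is
independent of $(X,Y)$, Fubini's theorem gives
\[
1=P\{X=G(Y,\xi)\}=\int P\{X=G(Y,u)\}\,\mu_\xi(du).
\]
Choose $u$ for which the integrand is $1$, and set $F=G(\cdot,u)$. Then
$X=F(Y)$ a.s., so $(X,Y)$ is strong. If $(\widetilde X,\widetilde Y)$ is
any solution, then $(F(\widetilde Y),\widetilde Y)$ has law $\mu_{X,Y}$
and is a solution with the same input. Hence
$\widetilde X=F(\widetilde Y)$ a.s., and
$\mu_{\widetilde X,\widetilde Y}=\mu_{X,Y}$. This proves (b).

\medskip
Conversely, suppose that (b) holds, with strong solution $(F(Y),Y)$.
Every solution has the law of this one, which is carried by the Borel
set $\{(x,y):x=F(y)\}$. Two solutions with a common input $\widetilde Y$
thus both have output $F(\widetilde Y)$ a.s.
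\end{proof}

\begin{remark}{\rm
The proof works unchanged if $S_2$ is any measurable space.
Completeness of $S_1$ is used only to construct $r$, and a standard
example shows that it cannot simply be dropped. Let $M\subset[0,1]$ and
its complement both have outer Lebesgue measure one, and let
$S_1\subset[0,1]\times\{0,1\}$ be the graph of ${\bf 1}_M$. This graph
has outer measure one for the product of Lebesgue measure and a fair
coin, so the product induces a law on $S_1$. Let $X$ have that law, let
$Y$ be its first coordinate, and take
${\cal S}_{\Gamma,\nu}=\{\mu_{X,Y}\}$. Pointwise uniqueness holds,
because a point of $S_1$ is determined by its first coordinate. There is
no strong solution, because the second coordinate is a fair coin
independent of $Y$.}
\end{remark}

\section{Compatibility}

The proof of Theorem \ref{main} is complete. In applications to
stochastic equations, however, uniqueness is usually verified only for
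pairs of solutions that are adapted to a common filtration.
\citet{Kur14} expresses this restriction through compatibility. We check
that the proof above uses no other pairs, so that it also yields the
classical Yamada-Watanabe theorem.

For $\alpha$ in some index set, fix sub-$\sigma$-algebras
${\cal B}^{S_1}_\alpha$ and ${\cal B}^{S_2}_\alpha$ of the Borel sets of
$S_1$ and $S_2$. Write ${\cal F}^X_\alpha$ and ${\cal F}^Y_\alpha$ for
the completions of their inverse images under $X$ and $Y$.

\begin{definition}
Outputs $X_1,X_2$ are {\em jointly compatible\/} with $Y$ if
\begin{equation}\label{compat}
E[h(Y)|{\cal F}^{X_1}_\alpha\vee{\cal F}^{X_2}_\alpha\vee
{\cal F}^Y_\alpha]=E[h(Y)|{\cal F}^Y_\alpha]
\end{equation}
for all $\alpha$ and all bounded Borel $h$. A single output $X$ is
{\em compatible\/} with $Y$ if (\ref{compat}) holds with $X_1=X_2=X$.
\end{definition}

Compatibility of $X$ with $Y$ depends only on $\mu_{X,Y}$. For an It\^o
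equation with $Y=(X(0),W)$ and the natural filtrations, (\ref{compat})
says that $W$ is a Brownian motion for the filtration generated by
$X_1$, $X_2$, and $Y$. The next lemma is a version of Lemmas 2.11 and
2.12 of \citet{Kur14}, and the calculation is essentially the one given
there.

\begin{lemma}\label{joint}
Let $X_2=G(Y,\xi)$, where $G$ is Borel and $\xi$ is independent of
$(X_1,Y)$. If $X_1$ and $X_2$ are each compatible with $Y$, then they
are jointly compatible with $Y$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and bounded ${\cal B}^{S_1}_\alpha$-measurable functions
$g_1,g_2$. Put $V=E[g_2(X_2)|{\cal F}^Y_\alpha]$ and, for bounded Borel
$h$, put $h_\alpha=E[h(Y)|{\cal F}^Y_\alpha]$. Compatibility of $X_2$
gives
\[
E[h(Y)g_2(X_2)]=E[h_\alpha g_2(X_2)]=E[h_\alpha V]=E[h(Y)V],
\]
so $V=E[g_2(X_2)|Y]$. By independence,
$E[g_2(X_2)|X_1,Y]=\int g_2(G(Y,u))\mu_\xi(du)$ is a function of $Y$,
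and hence it too equals $V$. For bounded ${\cal F}^Y_\alpha$-measurable
$U$, it follows that
\[
E[(h(Y)-h_\alpha)g_1(X_1)g_2(X_2)U]
=E[(h(Y)-h_\alpha)g_1(X_1)VU]=0,
\]
where the last equality is the compatibility of $X_1$. A monotone class
argument now gives (\ref{compat}).
\end{proof}

\begin{corollary}
Suppose that the model has a solution, that all its solutions are
compatible, and that $X_1=X_2$ a.s.\ whenever $(X_1,Y)$ and $(X_2,Y)$
are solutions with $X_1,X_2$ jointly compatible with $Y$. Then (a) and
(b) of Theorem \ref{main} both hold.
\end{corollary}

\begin{proof}
In deriving (b), uniqueness was applied only to the pair $X$,
$G(Y,\xi)$ and to the pair $\widetilde X$, $F(\widetilde Y)$. Both are
jointly compatible with their inputs by Lemma \ref{joint}, with $\xi$
taken constant for the second. Thus (b) holds, and (b) implies (a).
\end{proof}

\end{document}
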